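\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newenvironment{derivation}{\par\medskip\noindent\textbf{Derivation:}\ }{\hfill$\square$\par\medskip}

\title{\bf All Gluon Trees from the Cosmological Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the tree-level wavefunction of Yang--Mills theory in four-dimensional de Sitter space is computed by integrals over the orthogonal Grassmannian, for any number of gluons and any helicities. Earlier Grassmannian formulas were matched to momentum space for at most five gluons, and their integrals give discontinuities. We expand the wavefunction in the boundary values of self-dual solutions and prove that its coefficients obey a BCFW-type recursion relation. Solving the recursion writes each coefficient as a sum of iterated residues of explicit ratios of minors. These cover all cubic topologies, including the star diagrams that first appear at six points. The full momentum-space coefficients follow by a finite algebraic formula, with no dispersive integral, and their discontinuities follow by adding contours.
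\end{abstract}

\tableofcontents

\section{Introduction}

In flat space, every tree-level gluon amplitude can be built from three-point amplitudes by BCFW recursion~\cite{BCFW}, and the resulting terms are residues of an integral over a Grassmannian~\cite{ACCK,OnShell}. Each term is separately conformally invariant. One would like a description of the same kind for gluons in de Sitter space.

The appropriate kinematic space was found by Arundine, Baumann, Lee, Pimentel and Rost~\cite{CG}, following the twistor analysis of~\cite{Twist}. They observed that any integral
\begin{equation}\label{eq:CG}
\int \ud C\;\delta(C\cdot\Lambda)\,A_n(C)
\end{equation}
over the orthogonal Grassmannian ${\rm OGr}(n,2n)$ solves the homogeneous conformal Ward identity, where $\Lambda$ collects the spinor helicity variables. For Yang--Mills theory they determined $A_3$ and $A_4$. The four-point integral is a discontinuity of the wavefunction coefficient $\psi_4$, which they recovered by a further dispersive integral. They left open the extension to higher multiplicity and the removal of the dispersive step.

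Both questions have since been studied. Five-gluon integrands were constructed in~\cite{YMG,BalaJain} and matched to discontinuities in momentum space. The formula of~\cite{YMG} misses the star diagrams at six points. The six-point MHV integrand of~\cite{BalaJain} has the right cuts and flat-space limit, but its NMHV counterpart does not have the right flat-space limit. A BCFW bridge in the Grassmannian was introduced at four points in~\cite{Bridge}, and extended channel by channel to five points in~\cite{BalaJain}. Full three- and four-point coefficients were assembled from discontinuities in~\cite{Beyond}. An all-multiplicity formula and a representation of the full coefficient are both stated as open problems in~\cite{YMG}.

More is known directly in momentum space. There are all-multiplicity results for positive helicities~\cite{AllPlus}, an expansion in flat-space amplitudes~\cite{AmpExp}, and a diagrammatic expansion whose terms are related to Grassmannian residues~\cite{Discs}. Closest to our approach are~\cite{MHV,SDExp}, which linearize the self-dual evolution by a change of variables and derive MHV rules from which the Dirichlet correlators can be reconstructed.

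In this paper, we derive a Grassmannian representation for every multiplicity and helicity configuration, including the contours, starting from the Yang--Mills action. We take the change of variables from~\cite{MHV,SDExp} and the gluing of null planes from~\cite{CG,YMG,BalaJain}. The new ingredients are a recursion relation that closes in these variables, and its solution in the Grassmannian.

\subsubsection*{Strategy and Summary}

The coefficient $\psi_n$ obeys an inhomogeneous Ward identity, so it cannot itself be of the form~\eqref{eq:CG}. However, any boundary gauge field is, in perturbation theory, the boundary value of a self-dual solution. We may therefore expand the same wavefunction in the free modes of that solution. We call the resulting color-ordered coefficients $W_n^h$, where $h=(h_1,\ldots,h_n)$ are the helicities.

In the chart $C=(1,-c)$, with $c$ antisymmetric, the delta function in \eqref{eq:CG} leaves a measure $\ud\mu_n$ on the solutions of $\lambda_i=\sum_jc_{ij}\bar\lambda_j$. Our main result is that, for all $n\geq3$, all $h$ and generic kinematics,
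\begin{equation}\label{eq:main}
\boxed{\,W_n^h=\sum_{\T}\oint_{\Gamma^h_\T}\ud\mu_n\;A_\T(c)\,}\ .
\end{equation}
The sum is over \emph{splitting schemes} $\T$, defined as follows. Cut the cyclic list $(1,\ldots,n)$ into two arcs $L$ and $R$, each with at least two entries. Let $p$ be the last entry of $L$ and $q$ the first entry of $R$. Replace the list by the two cyclic lists $(L,q)$ and $(p,R)$, and continue until only triples remain. The integrand of the scheme is
\begin{equation}\label{eq:AT}
\boxed{\,A_\T(c)=\prod_{\text{triples }(ijk)}\frac{1}{c_{ij}c_{jk}c_{ki}}\ \prod_{\text{splits }L|R}\Bigg[c_{pq}\prod_{\substack{l\in L\setminus p\\ r\in R\setminus q}}\frac{c_{pq}}{c_{lr}c_{pq}-c_{lq}c_{pr}}\Bigg]\,}\ .
\end{equation}
Up to sign, every factor is a maximal minor of $C$. The helicities enter through the contours $\Gamma^h_\T$. Each of these is a finite rational combination of closed tori, possibly empty, given by the recursive rule of Section~\ref{ssec:contours}.

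The usual coefficients are obtained from \eqref{eq:main} in two ways:
\begin{itemize}
\item The full $\psi_n$, for arbitrary polarizations, is a finite sum of the $W_m$ with $m\leq n$, multiplied by explicit eikonal factors; see \eqref{eq:inverse}.
\item The discontinuity of $\psi_n$ in any set of legs that meets every adjacent pair is a signed sum of the $W_n^h$; see \eqref{eq:disc}. It is therefore given by \eqref{eq:main} with the contours added. This extends the double discontinuity of~\cite{CG} and the triple discontinuity of~\cite{BalaJain} to all $n$.
\end{itemize}
Each term in \eqref{eq:main} has its own contour. We do not claim that the sum can be reduced to one integrand on one contour, and we do not treat gravity.

\subsubsection*{Outline}

Section~\ref{sec:variables} defines $W_n$ and relates it to $\psi_n$. Section~\ref{sec:recursion} derives the recursion relation, and Section~\ref{sec:grass} solves it in the Grassmannian, which proves \eqref{eq:main}. Section~\ref{sec:examples} contains examples and checks, and Section~\ref{sec:conclusions} our conclusions. The analytic properties used in the recursion are proved in Appendix~\ref{app:analytic}, and a Jacobian is computed in Appendix~\ref{app:jacobian}.

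\subsubsection*{Notation}

We write $\slashed v\equiv\vec v\cdot\vec\sigma$ and $\br{ab}\equiv a^1b^2-a^2b^1$. The spinors $\lambda_i=|i\rangle$ and $\bar\lambda_i=|\bar\imath\rangle$ define a momentum, a signed energy and a transverse polarization by
\begin{equation}\label{eq:spinors}
P_i\equiv|i\rangle\langle\bar\imath|=\slashed k_i+\kappa_i\,,\qquad
\kappa_i=\tfrac12\br{\bar\imath i}\,,\qquad
\slashed\epsilon_i=-\frac{|\bar\imath\rangle\langle\bar\imath|}{2\kappa_i}\,.
\end{equation}
Then $\kappa_i^2=\vec k_i^{\,2}$, and a leg of helicity $h_i=\pm$ has energy $k_i=h_i\kappa_i$. Compared to~\cite{CG}, we have exchanged $\lambda_i$ and $\bar\lambda_i$ for the negative helicities. Momentum conservation reads $\sum_iP_i=\E$, with $\E\equiv\sum_i\kappa_i$.

An \emph{arc} $B$ is a nonempty proper set of cyclically consecutive legs. It has momentum $\vec k_B=\sum_{i\in B}\vec k_i$ and energy $k_B=|\vec k_B|$, which it shares with its complement. It is \emph{internal} if $2\leq|B|\leq n-2$. ``Generic'' means outside a proper algebraic subset.

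\section{Kinematics and Self-Dual Variables}\label{sec:variables}

We first define the coefficients $\psi_n$ and $W_n$, and then show how to pass between them.

\subsection{Wavefunction Coefficients}

Yang--Mills theory is classically Weyl invariant. After rotating conformal time to a Euclidean coordinate $z>0$, the logarithm of the tree-level wavefunction is therefore proportional to the flat action
\begin{equation}\label{eq:action}
\mathcal S[a]=\int_{z>0}\ud z\,\ud^3x\,\tr F_{MN}F_{MN}\,,\qquad F_{MN}=\partial_MA_N-\partial_NA_M+i[A_M,A_N]\,.
\end{equation}
This is evaluated on the solution that decays at large $z$ and has $\vec A|_{z=0}=\vec a$. It is invariant under gauge transformations of $\vec a$. We insert $\vec a=\sum_i\vec\epsilon_i\,T_i\,e^{i\vec k_i\cdot\vec x}$ and drop all products in which some color matrix $T_i$ occurs twice. The color-ordered coefficient $\psi_n$ is the factor multiplying $\tr(T_1\cdots T_n)\,(2\pi)^3\delta(\sum_i\vec k_i)$. It is defined for arbitrary vectors $\vec\epsilon_i$. For example,
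\begin{equation}\label{eq:psi2}
\psi_2=4k\,\vec\epsilon_1\cdot\vec\epsilon_2-\frac4k\,(\vec k\cdot\vec\epsilon_1)(\vec k\cdot\vec\epsilon_2)\,.
\end{equation}

Each $\psi_n$ is a rational function of the momenta and the energies $k_B$ (Appendix~\ref{app:poles}). For $n\geq3$, the $k_B^2$ are distinct irreducible polynomials in the momenta, counting an arc and its complement once. The sign of any one $k_B$ can therefore be reversed by analytic continuation. We denote this operation by $\sigma_B$, write $\Disc_B\equiv1-\sigma_B$, and call a choice of signs a \emph{sheet}. An identity that holds for real momenta and positive energies holds on every sheet.

\subsection{Self-Dual Variables}

Let $\sigma^M=(\vec\sigma,-i)$ and fix a reference spinor $\xi$. To a word of distinct legs, say $B=(1\cdots m)$, we assign
\begin{equation}\label{eq:SD}
\sigma^M\mathcal A_{B,M}=\frac{|\xi\rangle\langle\xi|P_B}{\br{\xi1}\br{12}\cdots\br{m\xi}}\,,\qquad
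P_B\equiv\sum_{i\in B}P_i=\slashed k_B+\E_B\,.
\end{equation}
With $T_B=T_1\cdots T_m$, the sum over all words $\mathcal A=\sum_B\mathcal A_BT_B\,e^{i\vec k_B\cdot\vec x-\E_Bz}$ is the self-dual solution of~\cite{Bardeen,RS}. To see that it is self-dual, form the series $g=1+\cdots$ in the same way from
\begin{equation}\label{eq:g}
g_B=\frac{\br{\xi\zeta}}{\br{\xi1}\br{12}\cdots\br{m\zeta}}\,.
\end{equation}
It satisfies $\langle\zeta|\sigma^M(\partial_M+i\mathcal A_M)\,g=0$ for every spinor $\zeta$. Indeed, setting $\lambda_{m+1}=\zeta$, the coefficient of $\langle\bar\imath|$ in this equation is the eikonal identity
\begin{equation}
\sum_{j=i}^m\frac{\br{j\,j{+}1}}{\br{j\xi}\br{\xi\,j{+}1}}=\frac{\br{i\zeta}}{\br{i\xi}\br{\xi\zeta}}\,.
\end{equation}
The integrability condition for $g$ is the self-duality equation.

We define $W_n^h$ as the color-ordered coefficient of $\mathcal S[a]$ for $\vec a=\vec{\mathcal A}\,|_{z=0}$:
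\begin{equation}\label{eq:W}
W_n^h\equiv\sum_{m=2}^n\ \sum_{B_1|\cdots|B_m}\psi_m\big(\vec k_{B_1},\vec{\mathcal A}_{B_1};\ldots;\vec k_{B_m},\vec{\mathcal A}_{B_m}\big)\,,
\end{equation}
where the inner sum is over the ways of cutting the circle of legs into $m$ arcs. Only the boundary value of $\mathcal A$ is used here. The bulk field still solves the full Yang--Mills equations with Dirichlet conditions.

We regard $W_n^h$ as a function of the spinors and the internal energies. The label $h_i$ enters only through $k_i=h_i\kappa_i$, and only in terms where $\{i\}$ is one of the arcs. Hence $\sigma_i$ acts by reversing $h_i$ at fixed spinors.

\subsection{Full Coefficients and Discontinuities}\label{ssec:inverse}

For an arc $B$ and a sign $\eta$, let $B^\eta$ denote a single leg of helicity $\eta$ whose spinors $(\lambda,\bar\lambda)$ have momentum $\vec k_B$ and signed energy $\eta k_B$. The inverse of \eqref{eq:W} is
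\begin{equation}\label{eq:inverse}
\boxed{\,\psi_n=\sum_{m=2}^n\ \sum_{B_1|\cdots|B_m}\ \sum_{\eta_1,\ldots,\eta_m=\pm}Z_{B_1}^{\eta_1}\cdots Z_{B_m}^{\eta_m}\;W_m\big(B_1^{\eta_1},\ldots,B_m^{\eta_m}\big)\,}\ ,
\end{equation}
where $W_2=-\br{\bar1\bar2}^2/2k$ by \eqref{eq:psi2} and, for $B=(1\cdots b)$,
\begin{equation}\label{eq:Z}
Z_B^\eta=\frac{1}{2\eta k_B}\,\frac{\prod_{j=1}^b\langle\lambda|\slashed\epsilon_j|\lambda\rangle}{\prod_{j=1}^{b-1}\langle\lambda|\slashed k_1+\cdots+\slashed k_j|\lambda\rangle}\,.
\end{equation}
These factors are the expansion coefficients of the null Wilson lines used in~\cite{MHV}. We derive them here in our normalization.

\begin{derivation}
Consider any boundary field $\vec a=\sum_B\vec a_BT_Be^{i\vec k_B\cdot\vec x}$. Only words of length less than $n$ are needed. Solve $\langle\zeta|\vec\sigma|\zeta\rangle\cdot(\vec\partial+i\vec a)\,g=0$ order by order, with $g=1+\cdots$, and set
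\begin{equation}
Z_B^\eta\equiv-\frac{1}{2\eta k_B}\lim_{\zeta\to\lambda}\langle\zeta|\slashed k_B|\zeta\rangle\,g_B\,.
\end{equation}
This measures the pole of $g_B$ at $\zeta=\lambda$, where the coefficients of shorter words are regular. A gauge transformation multiplies $g$ by a series independent of $\zeta$, so $Z_B^\eta$ is gauge invariant.

Conversely, suppose that two fields have the same $Z$'s and agree on all words shorter than $B$. Their difference obeys $\langle\lambda|\delta\slashed a_B|\lambda\rangle=0$ for both values of $\eta$. It is then parallel to $\vec k_B$ and can be gauged away. By induction, the $Z$'s determine the field up to gauge.

For the self-dual field, $g$ is given by \eqref{eq:g}, whose only pole is at the spinor of the last leg. We find $Z_i^{h_i}=1$, and all other $Z$'s vanish. This does not involve $\xi$, so $W_n^h$ is independent of $\xi$. The same computation applies when the legs are themselves composite. It shows that any $\vec a$ is gauge equivalent to the boundary value of the self-dual field built from the legs $B^\eta$, with color matrices $Z_B^\eta T_B$. For a sum of plane waves, $g_B=\prod_{j=1}^b\big[-\langle\zeta|\slashed\epsilon_j|\zeta\rangle/\langle\zeta|\slashed k_j+\cdots+\slashed k_b|\zeta\rangle\big]$. Together with $\langle\lambda|\slashed k_B|\lambda\rangle=0$, this gives \eqref{eq:Z}, and the gauge invariance of $\mathcal S$ gives \eqref{eq:inverse}.
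\end{derivation}

For discontinuities, the relation is simpler. Let $N$ be a set of legs that contains at least one member of every adjacent pair. Transform the boundary field in \eqref{eq:W} to Coulomb gauge. This introduces only the squares $k_B^2$, and single legs acquire the polarizations \eqref{eq:spinors}. Every term with $m<n$ is independent of $h_i$ for some $i\in N$, and therefore
\begin{equation}\label{eq:disc}
\prod_{i\in N}\Disc_i\,\psi_n\big(1^{h_1}\cdots n^{h_n}\big)=\sum_{N'\subseteq N}(-1)^{|N'|}\,W_n^{h(N')}\,,
\end{equation}
where $h(N')$ is $h$ with the labels in $N'$ reversed.

\section{Factorization and Recursion}\label{sec:recursion}

We now determine the cuts and poles of $W_n$ and turn them into a recursion relation.

\subsection{Cutting Rule}

Let $L$ be an internal arc and $R$ its complement. Given a sign $\eta$, introduce a leg $s$ with momentum $-\vec k_L$ and signed energy $\kappa_s=\eta k_L$. The leg $s'$ with spinors $(\lambda_{s'},\bar\lambda_{s'})=(\bar\lambda_s,-\lambda_s)$ has the opposite momentum and the same signed energy. We glue two coefficients by
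\begin{equation}\label{eq:star}
(f*g)_\eta\equiv-\frac{f(L,s)\,g(s',R)}{2\kappa_s}\bigg|_{\kappa_s=\eta k_L}\,.
\end{equation}
This product does not depend on the little group scale of $s$, and it is symmetric in the two sides. With $D_L\equiv W(L,s^+)-W(L,s^-)$ and $D_R\equiv W(s'^+,R)-W(s'^-,R)$, the cutting rule is
\begin{equation}\label{eq:cut}
\Disc_LW_n=\tfrac12\Big[(D_L*D_R)_+-(D_L*D_R)_-\Big]\,.
\end{equation}
This is the rule of~\cite{Cutting,Linking}, adapted to the composite sources in \eqref{eq:W}.

\begin{derivation}
We use Coulomb gauge, in which the propagator of $A_z$ is instantaneous and even in $k\equiv k_L$. Let $\vec a_L$ be the coefficient of the word $L$ in the boundary field. Let $\vec J_L(z)$ be the transverse part of the sum of all subtrees with legs $L$ and one amputated line at $z$. A derivative on that line is understood to act on whatever multiplies $\vec J_L$. The terms of $W_n$ that are not manifestly even in $k$ are
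\begin{equation}
4k\,\vec a_L\cdot\vec a_R+\int\ud z\,e^{-kz}\big(\vec a_L\cdot\vec J_R+\vec J_L\cdot\vec a_R\big)-\frac14\int\ud z\,\ud z'\,\vec J_L(z)\cdot\vec J_R(z')\,G_-(z,z')\,,
\end{equation}
where $G_\pm=(e^{-k|z-z'|}\pm e^{-k(z+z')})/2k$. By the triangle inequality, the integrals still converge after $k\to-k$. Since $\Disc G_-=-(e^{-kz}-e^{kz})(e^{-kz'}-e^{kz'})/2k$, we get
\begin{equation}\label{eq:d}
\Disc_LW_n=\frac{\vec d_L\cdot\vec d_R}{8k}\,,\qquad \vec d_L(k)\equiv8k\,\vec a_L+\int\ud z\,\big(e^{-kz}-e^{kz}\big)\vec J_L\,.
\end{equation}
In the same way, $W(L,s)$ depends on $h_s$ only through $\vec\epsilon_s\cdot(4k_s\vec a_L+\int\ud z\,e^{-k_sz}\vec J_L)$, so that $D_L=\vec\epsilon_s\cdot\vec d_L(\kappa_s)$. Finally, \eqref{eq:spinors} gives $\vec\epsilon_s\cdot\vec\epsilon_{s'}=-\frac12$, and the transverse projector is $-2\sum_\eta\vec\epsilon_s\otimes\vec\epsilon_{s'}$. Inserting this in \eqref{eq:d} gives \eqref{eq:cut}.
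\end{derivation}

Suppose that all legs in $L$ have positive helicity. For positive energies, the self-dual field built from them decays and is itself the Dirichlet solution. Its component $\vec a_Le^{-\E_Lz}$ obeys the field equation $\vec J_L=4(\partial_z^2-k^2)\,\vec a_Le^{-\E_Lz}$. The integral in \eqref{eq:d} is then $-8k\,\vec a_L$, and $D_L=0$. Moreover, $\psi_m$ changes sign when all energies are reversed (Appendix~\ref{app:large}). We conclude that, for $n\geq3$,
\begin{equation}\label{eq:flip}
W_n^{+\cdots++}=W_n^{+\cdots+-}\,,\qquad W_n^{-h}=-\Big(\prod_{B\ \rm internal}\sigma_B\Big)W_n^h\,.
\end{equation}

\subsection{Three-Point Functions}

The seed of the recursion is
\begin{equation}\label{eq:W3}
W_3^h=\sgn(h_1+h_2+h_3)\,A_3\,,\qquad A_3\equiv\frac{\E^3}{\br{12}\br{23}\br{31}}=\frac{1}{c_{12}c_{23}c_{31}}\,,
\end{equation}
where $c_{ij}=\br{ij}/\E$ is the unique antisymmetric solution of $\lambda_i=\sum_jc_{ij}\bar\lambda_j$. Thus the three-point function of~\cite{CG,Twist} is the complete coefficient in self-dual variables.

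\begin{derivation}
By \eqref{eq:flip} and cyclic symmetry, it suffices to take $h=(+++)$. The action is then evaluated on $\mathcal A$ itself. Write \eqref{eq:SD} as $|\xi\rangle\langle\chi_B|\,\Phi_B$, with $\langle\chi_B|=\langle\xi|P_B$, and let $\bar\sigma^M=(\vec\sigma,i)$. The nonvanishing half of the field strength is $\bar\sigma^M\sigma^NF_{B,MN}=-2i|\chi_B\rangle\langle\chi_B|\,\Phi_B$, where the commutator has dropped out because $\br{\xi\xi}=0$. The density $F_{MN}F_{MN}$ is $-\frac18$ times the spinor trace of the square of this matrix. Integrating over $z$ and using $\chi_1+\chi_{23}=\E\xi$, we find
\begin{equation}
W_3^{+++}=-\frac1\E\sum_{\rm cyc}\br{\chi_1\chi_{23}}^2\Phi_1\Phi_{23}=-\E\sum_{\rm cyc}\frac{\br{\bar1\xi}^2}{\br{\xi2}\br{\xi3}\br{23}}\,.
\end{equation}
Define $r_1=\br{\bar1\xi}/\br{23}$ and its cyclic images. Momentum conservation gives $\E\br{1\xi}=\br{12}\br{31}(r_2-r_3)$. The sum becomes $A_3\sum_{\rm cyc}r_1^2/[(r_1-r_2)(r_1-r_3)]=A_3$.
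\end{derivation}

\subsection{Poles}\label{ssec:poles}

The momenta form a closed polygon whose sides and chords have lengths $k_B$. Any three or more of its vertices span a sub-polygon, and we call the sum of the energies of its sides a \emph{perimeter}. These are the usual total and partial energies. We show in Appendix~\ref{app:analytic} that $W_n$ has only the following singularities:
\begin{enumerate}
\item[(i)] poles where a perimeter vanishes;
\item[(ii)] at most a factor $1/k_B$ where an internal energy vanishes;
\item[(iii)] simple poles at $\br{i\,i{+}1}=0$.
\end{enumerate}
In particular, there are no poles at $\kappa_i=0$.

The collinear poles (iii) come from \eqref{eq:SD}. Since
\begin{equation}\label{eq:det}
\br{i\,i{+}1}\,\br{\bar\imath\ \overline{i{+}1}}=(\kappa_i+\kappa_{i+1})^2-k_{(i,i+1)}^2\,,
\end{equation}
they occur at $\kappa_i+\kappa_{i+1}=\eta\,k_{(i,i+1)}$, for either sign $\eta$. Define
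\begin{equation}\label{eq:C}
\Col_i^\eta\equiv\Big(A_3(i,i{+}1,s)*W_{n-1}(s'^{\,\eta},i{+}2,\ldots,i{-}1)\Big)_\eta\,.
\end{equation}
Then $W_n-\Col_i^\eta$ is regular at a generic point of the corresponding collinear locus, provided that no perimeter vanishes there.

\begin{derivation}
Take $i=1$. On the locus, write $\lambda_1=\rho_1\lambda$, $\lambda_2=\rho_2\lambda$ and $\bar\lambda=\rho_1\bar\lambda_1+\rho_2\bar\lambda_2$. The singular terms in \eqref{eq:W} are those with $1$ and $2$ in the same arc. In each of them, \eqref{eq:SD} tends to $1/(\rho_1\rho_2\br{12})$ times the same expression with the two legs merged into $(\lambda,\bar\lambda)$. The merged leg has signed energy $\kappa_1+\kappa_2$ and energy $k_{(12)}$, so its helicity is $\eta$. The pole of $W_n$ is therefore $W_{n-1}/(\rho_1\rho_2\br{12})$.

In \eqref{eq:C}, we can identify $s'$ with the merged leg, so that $\lambda_s=-\bar\lambda$. Then $\br{2s}=2\rho_2\kappa_s$ and $\br{s1}=-2\rho_1\kappa_s$, and the three signed energies add up to $2\kappa_s$. Hence $A_3\to-2\kappa_s/(\rho_1\rho_2\br{12})$, which gives the same pole.
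\end{derivation}

\subsection{Recursion Relation}

Let $n\geq4$. If all helicities are equal, \eqref{eq:flip} allows us to reverse one of them without changing $W_n$. After a cyclic relabeling, we may therefore assume that $h_1=-h_n$. We apply the shift
\begin{equation}\label{eq:shift}
\lambda_1\mapsto\lambda_1+w\bar\lambda_n\,,\qquad\lambda_n\mapsto\lambda_n-w\bar\lambda_1\,.
\end{equation}
This is the BCFW shift in our variables. As in the link representation of~\cite{ACCK}, it acts on the solutions of $\lambda=c\bar\lambda$ by $c_{1n}\mapsto c_{1n}+w$. Writing $|\bar n\rangle\langle\bar1|=\slashed\nu+\nu$, it adds $w\vec\nu$ to $\vec k_1$, subtracts it from $\vec k_n$, and adds $w\nu$ to both $\kappa_1$ and $\kappa_n$. Because the helicities are opposite, $k_1+k_n$ is unchanged. The only internal energies that move are
\begin{equation}
K_j(w)\equiv\sqrt{\big(\vec k_1+\cdots+\vec k_j+w\vec\nu\,\big)^2}\,,\qquad j=2,\ldots,n-2\,.
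\end{equation}
Thus $W_n(w)$ has $2^{n-3}$ sheets over the $w$-plane. In Appendix~\ref{app:large}, we prove that it is $O(1/w)$ at infinity on all of them.

The part of $W_n$ that differs between the sheets is known from the cutting rule. Let $\sigma_{[j]}$ reverse $K_j$, and let $\overline W_n$ be the average of $W_n$ over the sheets. A telescoping sum gives
\begin{equation}\label{eq:Y}
Y\equiv W_n-\overline W_n=\frac14\sum_{j=2}^{n-2}\Bigg(\prod_{i=2}^{j-1}\frac{1+\sigma_{[i]}}{2}\Bigg)\sum_{\eta=\pm}\eta\,\Big(D_{(1\cdots j)}*D_{(j+1\cdots n)}\Big)_\eta\,.
\end{equation}
The average $\overline W_n$ is rational in $w$. We fix its poles by using that each perimeter pole of $W_n$ is absent on some sheet. The absence of poles on flipped sheets is used in a related way in the energy-shift recursions of~\cite{Linking,JPS}. For other recursions in AdS, see~\cite{Raju}.

Consider the values of $w$ at which $\br{12}$ or $\br{n{-}1\,n}$ vanishes, or at which a perimeter vanishes on some sheet. Above each of them we mark one point, as follows:
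\begin{itemize}
\item At $\br{12}=0$, take a sheet with $K_2=h_1(\kappa_1+\kappa_2)$, and call the point $\mathsf p_1$.
\item At $\br{n{-}1\,n}=0$, take a sheet with $K_{n-2}=h_n(\kappa_{n-1}+\kappa_n)$, and call the point $\mathsf p_{n-1}$.
\item At any other value, start from a sheet on which the perimeter vanishes and reverse one $K_j$ that it contains.
\end{itemize}
The last step is possible because a perimeter without any $K_j$ contains $k_1$ and $k_n$ only through their sum, and so does not depend on $w$. By Appendix~\ref{app:distinct}, no perimeter vanishes at a marked point. The recursion relation is
\begin{equation}\label{eq:rec}
\boxed{\,W_n^h=\Col_n^++\Col_n^-+Y+\sum_{\mathsf p\ \rm marked}\Res_{\mathsf p}\frac{Y(w)}{w}-\Res_{\mathsf p_1}\frac{\Col_1^{h_1}(w)}{w}-\Res_{\mathsf p_{n-1}}\frac{\Col_{n-1}^{h_n}(w)}{w}\,}\ .
\end{equation}
The first three terms are evaluated at $w=0$, and the sum includes $\mathsf p_1$ and $\mathsf p_{n-1}$. Only coefficients with fewer than $n$ legs appear on the right-hand side.

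\begin{derivation}
In $\Col_n^\eta$, both shifted legs belong to the factor $A_3(n,1,s)$, and the spinors of $s$ do not move. By \eqref{eq:W3}, $\Col_n^\eta(w)$ is a constant multiple of $1/(c_{1n}+w)$. Its only pole is therefore the collinear pole at $\br{n1}=0$ with sign $\eta$. The function
\begin{equation}
\mathcal R(w)\equiv\overline W_n-\Col_n^+-\Col_n^-=W_n-Y-\Col_n^+-\Col_n^-
\end{equation}
is rational and vanishes at infinity.

At the two zeros of $\br{n1}$, no perimeter vanishes on any sheet (Appendix~\ref{app:distinct}). The poles of $W_n$ at these zeros are canceled by $\Col_n^\pm$ on every sheet, so $\mathcal R$ is regular there. At a zero $w_0$ of $K_j^2$, which is simple, property (ii) bounds $\mathcal R$ by a multiple of $|w-w_0|^{-1/2}$. A rational function with this bound is regular.

All poles of $\mathcal R$ thus lie below marked points, and $\mathcal R(0)$ is minus the sum of the residues of $\mathcal R/w$ at these poles. Since $\mathcal R$ is the same on all sheets, we may compute each residue at the marked point. There $W_n$ is regular, except at $\mathsf p_1$ and $\mathsf p_{n-1}$, where it has the same poles as $\Col_1^{h_1}$ and $\Col_{n-1}^{h_n}$. This gives \eqref{eq:rec}.
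\end{derivation}

\section{Grassmannian Space}\label{sec:grass}

The recursion uses two operations, the product \eqref{eq:star} and a residue in $w$. We will show that the first builds the integrands \eqref{eq:AT}, while the second only changes the contour.

\subsection{Grassmannian Integrals}

The antisymmetric solutions of $\lambda=c\bar\lambda$ form an affine space $V_\Lambda$ of dimension $(n-2)(n-3)/2$. For any two legs $p$ and $q$, the entries $c_{ij}$ with $i,j\notin\{p,q\}$ are coordinates on it. Up to a constant, the measure left by \eqref{eq:CG}, with the momentum-conserving delta function removed, is
\begin{equation}\label{eq:measure}
\ud\mu_n=\br{\bar p\bar q}^{3-n}\prod_{\substack{i<j\\ i,j\neq p,q}}\frac{\ud c_{ij}}{2\pi i}\,.
\end{equation}
Up to sign, this does not depend on $p$ and $q$. Indeed, the directions in $V_\Lambda$ form the exterior square of the space $\{x:\sum_ix_i\bar\lambda_i=0\}$, and \eqref{eq:measure} is induced by the volume form $\ud^nx\,\delta^2(\sum_ix_i\bar\lambda_i)$ on that space. We absorb signs into the orientations of contours. For $n=3$ there is nothing to integrate, and for $n=4$ we recover the measure $\ud\tau/2\pi i$ of~\cite{CG}.

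By a \emph{residue torus} we mean the cycle of an iterated residue. It consists of a small circle in a first coordinate, a much smaller circle in a second coordinate about a center that depends algebraically on the first, and so on. Each circle is traversed as many times as needed for the cycle to close. If the radii are sufficiently separated, a nonzero algebraic function is dominated on the torus by the leading term of its iterated Puiseux expansion. A residue torus can therefore be taken to miss any given algebraic hypersurface.

\subsection{Gluing}\label{ssec:gluing}

Let $c^L$ and $c^R$ solve the constraints for the legs $(L,s)$ and $(s',R)$, and write $u_l\equiv c^L_{ls}$ and $v_r\equiv c^R_{s'r}$. The constraints for the internal leg read
\begin{equation}\label{eq:internal}
\lambda_s=-\sum_{l\in L}u_l\bar\lambda_l\,,\qquad\bar\lambda_s=\sum_{r\in R}v_r\bar\lambda_r\,.
\end{equation}
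Substituting them into the other constraints gives a point of $V_\Lambda$~\cite{CG,YMG,BalaJain}:
\begin{equation}\label{eq:glued}
c_{ll'}=c^L_{ll'}\,,\qquad c_{rr'}=c^R_{rr'}\,,\qquad c_{lr}=u_lv_r\,.
\end{equation}
Let $p$ be the last leg of $L$ and $q$ the first leg of $R$. The functions
\begin{equation}
y_{lr}\equiv c_{lr}-\frac{c_{lq}c_{pr}}{c_{pq}}\,,\qquad l\in L\setminus p\,,\quad r\in R\setminus q\,,
\end{equation}
vanish on the locus \eqref{eq:glued}. In Appendix~\ref{app:jacobian}, we show that they are transverse coordinates wherever $c_{pq}\neq0$, and that on this locus
\begin{equation}\label{eq:jac}
\ud\mu_n=\frac{u_p^{|R|-1}v_q^{|L|-1}}{2\kappa_s}\;\ud\mu_L\,\ud\mu_R\prod_{l,r}\frac{\ud y_{lr}}{2\pi i}\,.
\end{equation}

We say that an $m$-point integrand is \emph{covariant} if it has degree $1-m$ under the rescaling of any one row and the corresponding column of $c$. This is true of $A_3$. Given covariant integrands $A_L$ and $A_R$, define
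\begin{equation}\label{eq:glue}
A(c)\equiv\frac{c_{pq}\;A_L\big(c|_{(L,q)}\big)\,A_R\big(c|_{(p,R)}\big)}{\prod_{l,r}y_{lr}}\,,
\end{equation}
where the arguments are principal submatrices of $c$. Counting degrees shows that $A$ is again covariant. On the locus \eqref{eq:glued}, the numerator equals $u_p^{1-|R|}v_q^{1-|L|}A_L(c^L)A_R(c^R)$, and the powers of $u_p$ and $v_q$ cancel those in \eqref{eq:jac}.

Now let $f=\oint_{\Gamma_L}\ud\mu_L\,A_L$ and $g=\oint_{\Gamma_R}\ud\mu_R\,A_R$, where $\Gamma_L$ and $\Gamma_R$ are residue tori. We can take them to avoid $u_p=0$ and $v_q=0$, so that $c_{pq}\neq0$. Let $\Gamma$ be the image of $\Gamma_L\times\Gamma_R$ under \eqref{eq:glued}, thickened by much smaller circles around all $y_{lr}=0$. This is again a residue torus. Taking the residues at the simple poles $y_{lr}=0$ gives
\begin{equation}\label{eq:gluedint}
(f*g)_\eta=-\oint_\Gamma\ud\mu_n\,A\,.
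\end{equation}
The sign $\eta$ and the signs of the other internal energies affect only the location of $\Gamma$.

\subsection{Integration Contours}\label{ssec:contours}

Every product that appears under a residue in \eqref{eq:rec} has $L=(1\cdots j)$ and $R=(j{+}1\cdots n)$, with $2\leq j\leq n-2$. Thus $p\neq1$ and $q\neq n$, and $c_{1n}$ enters \eqref{eq:glue} only through the factor $1/y_{1n}$. The translation $c_{1n}\mapsto c_{1n}+w$ maps $V_\Lambda$ to the corresponding space for the shifted spinors. It preserves the measure, the numerator of \eqref{eq:glue} and all $y_{lr}$ except $y_{1n}$, to which it adds $w$. The glued locus of the shifted spinors is therefore identified with a locus in the \emph{unshifted} space $V_\Lambda$, on which
\begin{equation}
y_{1n}=-w\,,\qquad y_{lr}=0\quad\text{for }(l,r)\neq(1,n)\,.
\end{equation}
Equation \eqref{eq:jac} holds on this locus with shifted spinors on its right-hand side. Since $\ud y_{1n}/y_{1n}=\ud w/w$, we obtain, for a point $\mathsf p$ above $w_*$,
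\begin{equation}\label{eq:bridge}
\Res_{\mathsf p}\frac{(f*g)_\eta(w)}{w}=-\oint_{\Gamma_{\mathsf p}}\ud\mu_n\,A\,.
\end{equation}
The integrand is the same as in \eqref{eq:gluedint}. In $\Gamma_{\mathsf p}$, the variable $y_{1n}$ encircles $-w_*$ instead of the origin, and its circle is the outermost one.

We must check that $\Gamma_{\mathsf p}$ is closed. The lower-point kinematics are generic for all but finitely many $w$, so the tori of $f$ and $g$ can be continued along a small circle around $w_*$. Their centers are algebraic functions, so they return to themselves after a finite number $M$ of turns. In \eqref{eq:rec}, $f$ and $g$ are linear combinations of complete coefficients $W_m$, and their product is single-valued near $\mathsf p$. The integral over $M$ turns is thus $M$ times the residue. We define $\Gamma_{\mathsf p}$ as the sum of the resulting closed tori with weight $1/M$. In \eqref{eq:bridge}, a sum over the integrands of $f$ and $g$ is understood.

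We can now prove \eqref{eq:main} by induction on $n$, for all helicities and all sheets at once. For $n=3$ it is \eqref{eq:W3}. For $n\geq4$, insert the lower-point integrals into \eqref{eq:rec} and apply \eqref{eq:gluedint} or \eqref{eq:bridge} to each term. The rule \eqref{eq:glue} is one step of a splitting scheme, so every integrand that arises is one of the $A_\T$ in \eqref{eq:AT}. The contours are built as follows:
\begin{enumerate}
\item For each product $(f*g)_\eta$ in \eqref{eq:rec}, glue the contours of $f$ and $g$ by \eqref{eq:glued}.
\item Encircle each $y_{lr}=0$. If the term is a residue at $w_*$, let $y_{1n}$ encircle $-w_*$ instead.
\item Weight the result by minus the numerical coefficient of the term, and add all contributions with the same scheme $\T$ to obtain $\Gamma^h_\T$.
\end{enumerate}
This completes the proof.

\section{Examples}\label{sec:examples}

We illustrate the result in a few cases and compare it with known formulas.

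\subsection{Three Points}

Let $e_i\equiv\E-2\kappa_i$. Momentum conservation gives $\br{12}\br{\bar1\bar2}=\E e_3$ and $\br{\bar31}\br{\bar1\bar2}=e_3\br{\bar3\bar2}$. Inserting \eqref{eq:W3} in \eqref{eq:inverse}, we get
\begin{equation}
\frac{\psi_3}{\br{\bar1\bar2}\br{\bar2\bar3}\br{\bar3\bar1}}=\frac{\sgn(h_1+h_2+h_3)}{e_1e_2e_3}-\sum_{\rm cyc}\frac{h_3}{4\kappa_1\kappa_2\,e_3}=\frac{1}{4\kappa_1\kappa_2\kappa_3}\,\frac{h_1k_1+h_2k_2+h_3k_3}{k_1+k_2+k_3}\,.
\end{equation}
The folded poles of the Grassmannian term cancel against those of the eikonal factors, leaving the known coefficient~\cite{MP}.

\subsection{At Most One Negative Helicity}

For $h=(+\cdots+-)$, every $D_{(1\cdots j)}$ vanishes, so $Y=0$. The recursion then says that $W_n(w)$ is the rational function that vanishes at infinity and has the prescribed collinear poles. By induction,
\begin{equation}\label{eq:PT}
W_n^{+\cdots++}=W_n^{+\cdots+-}=\frac{\E^3}{\br{12}\br{23}\cdots\br{n1}}\,,
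\end{equation}
since the right-hand side has these poles and falls off as $1/w$. This agrees with integrating the like-helicity form factor of $\tr F^2$~\cite{DGK} over the half-space.

\subsection{Four Points}

We parameterize $c_{ij}=\br{ij}/\E+\frac12\tau\,\epsilon_{ijkl}\br{\bar k\bar l}$ and set $S=c_{13}c_{24}-c_{14}c_{23}$ and $T=c_{13}c_{24}-c_{12}c_{34}$. Up to sign, \eqref{eq:AT} gives two forms,
\begin{equation}
\omega_S=\frac{\ud\tau}{c_{12}c_{34}c_{13}c_{24}\,S}\,,\qquad\omega_T=\frac{\ud\tau}{c_{14}c_{23}c_{13}c_{24}\,T}\,,
\end{equation}
which are exchanged by a cyclic rotation. Let $[\pm]_S=(A_3*A_3)_\pm$ be the residues of $\omega_S$ at the two roots of $S$, and let $[ij]_S$ be its residue at $c_{ij}=0$. We use the same notation for $\omega_T$. The recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:W4}
\begin{aligned}
W_4^{+++-}&=[+]_T+[-]_T-[12]_S-[34]_S\,,\\
W_4^{++--}&=[+]_T-[-]_T+[12]_S-[34]_S\,,\\
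W_4^{+-+-}&=[+]_T-[-]_T+[+]_S-[-]_S-[13]_S+[24]_S\,.
\end{aligned}
\end{equation}
In the last line, the collinear residues of $Y$ cancel those of $\Col_1^+$ and $\Col_3^-$, and the final two terms come from the two partial energies. The first line equals \eqref{eq:PT} by the residue theorem for $\ud\tau/(c_{12}c_{34}\,T\,{\rm Pf}\,c)$, where ${\rm Pf}\,c=\E\tau$.

Let us compare with the double discontinuity computed in~\cite{CG}. We use \eqref{eq:disc} with $N=\{1,3\}$ and $h=(--++)$. The terms $W_4^{+-++}$ and $W_4^{---+}$ cancel, and the other two follow from \eqref{eq:W4} by rotation:
\begin{equation}\label{eq:disc13}
\Disc_1\Disc_3\psi_4=[+]_T-[-]_T+[34]_S-[12]_S+[+]_S-[-]_S+[14]_T-[23]_T\,.
\end{equation}
In our chart, the reduced correlator of~\cite{CG} is, up to sign,
\begin{equation}
\hat\omega=\frac{\ud\tau}{c_{12}c_{34}c_{14}c_{23}}\left(\frac1S-\frac1T\right).
\end{equation}
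Its eight residues are $[\pm]_S$, $[12]_S$, $[34]_S$, $-[\pm]_T$, $-[14]_T$ and $-[23]_T$, and their sum is zero. Adding this sum to \eqref{eq:disc13} gives
\begin{equation}
\Disc_1\Disc_3\psi_4=2\,\Big([+]_S-[-]_T+[34]_S-[23]_T\Big)\,.
\end{equation}
The bracket is the sum of four residues of $\hat\omega$. In the chart of~\cite{CG}, these poles lie at $\bar\tau_s$, $\bar\tau_t$, $0$ and $\tau_{13}$. We have thus recovered both the integrand and the contour of that paper, up to normalization.

\subsection{Six Points}

Star diagrams need no separate treatment. Consider the scheme with the successive splits $12|3456$, $34|562$ and $56|24$. Writing $M_{lpqr}\equiv c_{lr}c_{pq}-c_{lq}c_{pr}$, its integrand is
\begin{equation}
A_\star=\frac{c_{23}^3\,c_{45}^2}{c_{12}c_{31}\,c_{34}c_{53}\,c_{56}c_{25}\,c_{24}c_{46}}\;\frac{1}{M_{1234}M_{1235}M_{1236}\,M_{3456}M_{3452}\,M_{5624}}\,.
\end{equation}
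We apply \eqref{eq:gluedint} three times, encircling the zeros of all six minors $M$. Up to orientation, the result is a product of four three-point functions joined along the channels $(12)$, $(34)$ and $(56)$. This is the topology absent from the sum over orderings in~\cite{YMG}. Equation \eqref{eq:main} applies to the MHV and NMHV sectors alike.

\section{Conclusions}\label{sec:conclusions}

We have shown that the orthogonal Grassmannian describes the entire tree-level gluon wavefunction in de Sitter space. In self-dual variables, every coefficient is a sum of residues of the integrands \eqref{eq:AT}. The ordinary coefficients follow from the finite formula \eqref{eq:inverse}, and their discontinuities from \eqref{eq:disc}.

Several questions remain open:
\begin{itemize}
\item As in flat-space BCFW expansions, the individual terms have spurious poles and depend on the choice of shifts. At four points, a residue theorem combines them into the single integrand of~\cite{CG}. We do not know whether this can be done for all $n$ in a way that extends the five-point formulas of~\cite{YMG,BalaJain}.
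\item The integrands \eqref{eq:AT} have a simple product structure. It would be interesting to relate them to the positive regions studied in~\cite{Positive}.
\item Our bound at large $w$ uses that the vertices contain at most one derivative. An extension to gravity would need a different treatment of the contribution from infinity.
\end{itemize}

\appendix

\section{Analytic Structure}\label{app:analytic}

In this appendix, we prove the statements about singularities and large shifts used in Section~\ref{sec:recursion}.

\subsection{Location of the Poles}\label{app:poles}

Add $2\int\tr(\partial_MA_M)^2$ to the action \eqref{eq:action}, and leave the boundary value of $A_z$ free. At a stationary point, $\partial_MA_M$ vanishes on the boundary, and in the bulk it obeys $D_N\partial_N(\partial_MA_M)=0$. Order by order, it vanishes everywhere, so the stationary value is still $\mathcal S[a]$.

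For $m\geq3$, $\psi_m$ is therefore a sum of planar trees with flat-space vertices integrated over $z>0$. The propagators are proportional to $G_-$ for $\vec A$ and to $G_+$ for $A_z$. The external waves are
\begin{equation}\label{eq:ext}
(\vec A,A_z)=\big(\vec\epsilon\,,\ i\,\vec k\cdot\vec\epsilon/k\big)\,e^{-kz}\,.
\end{equation}
Each propagator, with any derivatives acting on it, is $1/k$ times a sum of ordered, contact and factorized terms with polynomial coefficients. The ordered and contact terms tie the vertices into connected clusters. Integrating over the common translation of a cluster gives the inverse of the sum of the energies entering it, which is a perimeter. It also places the lowest vertex at $z=0$, and the remaining vertices split into smaller clusters. By induction, the integrals are rational and their only poles are perimeters, as for the scalar diagrams of~\cite{ABP}.

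Now insert these diagrams in \eqref{eq:W}. A given $k_B$ belongs to at most one line of a diagram, and that line supplies at most one power of $1/k_B$. The same is true of \eqref{eq:psi2}. For a single leg,
\begin{equation}
\vec k_i\cdot\vec{\mathcal A}_i=\frac{\kappa_i}{2}\,\frac{\br{\bar\imath\xi}}{\br{i\xi}}\,,
\end{equation}
which cancels the factor $1/k_i$ in \eqref{eq:ext} and \eqref{eq:psi2}. The other denominators are those of \eqref{eq:SD}. Since $W_n$ does not depend on $\xi$, only the $\br{i\,i{+}1}$ give poles. This proves (i)--(iii) of Section~\ref{ssec:poles}.

\subsection{Separation of the Singularities}\label{app:distinct}

A \emph{signed perimeter} is a sum $\sum\pm k_B$ over the sides of a sub-polygon, taken up to overall sign. We claim that, outside a set of codimension two, at most one of the energies and signed perimeters vanishes.

Regard the vertices of the momentum polygon as free points in $\mathbb C^3$, and let $H$ be an irreducible hypersurface. Suppose first that $H$ is $k_B^2=0$. No other energy vanishes on it. Neither does a signed perimeter, because we can move a third vertex of its sub-polygon without leaving $H$.

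Suppose instead that a signed perimeter vanishes on $H$. At a generic point of $H$, no three vertices are collinear, since that is a condition of codimension two. The gradient of the signed perimeter with respect to a vertex outside the sub-polygon is zero. With respect to a vertex of the sub-polygon, it is a signed sum of two linearly independent unit vectors. The normal to $H$ therefore determines both the sub-polygon and the relative signs. This proves the claim.

The claim also holds in spinor variables, since a nonzero momentum fixes its spinors up to scale and exchange. Under the shift \eqref{eq:shift}, a set of codimension two sweeps out at most a hypersurface. For generic kinematics, the shifted spinors thus avoid any such set for all $w$.

At each marked point, one signed perimeter vanishes; for the collinear points this follows from \eqref{eq:det}. Our choice of sheet ensures that its signs are not all equal, so no perimeter vanishes there. At $\br{n1}=0$, the vanishing signed perimeter is $k_1-k_n\pm k_{(n1)}$, and the same conclusion holds on every sheet. Finally, the zeros of $K_j^2(w)$ are simple. The discriminant is proportional to $(\vec\nu\cdot\vec k_B)^2-\nu^2k_B^2$, with $B=(1\cdots j)$, and it is nonzero because $k_B$ is not rational in the spinors.

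\subsection{Large Shifts}\label{app:large}

The gauge-fixed field equation of Appendix~\ref{app:poles} has the form $\Box A=A\,\partial A+A^3$. We solve it word by word for the sources $1,\ldots,m-1$, starting from \eqref{eq:ext}. Each coefficient is a finite sum of exponentials $e^{-\Omega z}$, where $\Omega$ is the sum of the energies in a subdivision of the word into arcs. A source term $e^{-\Omega z}$ in the equation for a word of energy $k$ produces
\begin{equation}\label{eq:step}
\frac{e^{-\Omega z}-\rho\,e^{-kz}}{\Omega^2-k^2}\,,
\end{equation}
with $\rho=1$ for $\vec A$ and $\rho=\Omega/k$ for $A_z$. Varying the action gives $\psi_m=-4\,\epsilon_m^iF_{zi}|_{z=0}$, where $F_{zi}$ is the coefficient of the word $(1\cdots m{-}1)$. This construction is algebraic and applies on every sheet. Reversing all energies in it is the same as reflecting $z$. Since $F_{zi}$ is odd under this reflection, $\psi_m$ changes sign, as used in \eqref{eq:flip}.

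Consider first a term of \eqref{eq:W} in which $n$ and $1$ lie in the same arc. The momenta and energies in $\psi_m$ do not depend on $w$. For that arc, the numerator of \eqref{eq:SD} is $O(w)$ and the denominator grows as $w^4$. The term is $O(w^{-3})$.

In every other term, the first arc begins with $1$ and the last ends with $n$. The vectors \eqref{eq:SD} of both arcs are $O(1/w)$. It therefore suffices to show that $\psi_m=O(w)$ for fixed polarizations. For $m=2$, this is clear from \eqref{eq:psi2}.

For $m\geq3$, set $K_1\equiv k_1(w)$ and $K_{n-1}\equiv k_n(w)$, so that $K_j=\pm\nu w+O(1)$ for all $j$. The words that depend on $w$ are of the form $(1\cdots i)$ in terms of the original legs. We show by induction that the coefficients of their exponentials are $O(1)$. This is true of \eqref{eq:ext}. Each source term contains exactly one such word and at most one derivative, so it is $O(w)$. Its exponent is $\Omega=K_j+\omega$, with $j<i$, where $\omega$ is a sum of energies of arcs that subdivide $(j{+}1\cdots i)$. Hence $\rho=O(1)$, and
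\begin{equation}
\Omega^2-K_i^2=2w\Big[\pm\nu\,\omega-\vec\nu\cdot\big(\vec k_{j+1}+\cdots+\vec k_i\big)\Big]+O(1)\,.
\end{equation}
The bracket does not vanish identically, because we can reverse one of the energies in $\omega$ while keeping the momenta and the spinors of legs $1$ and $n$ fixed. For generic kinematics, \eqref{eq:step} thus supplies a factor $O(1/w)$, which completes the induction. The field strength contains one further derivative, so $\psi_m=O(w)$. We conclude that $W_n=O(1/w)$ on every sheet.

\section{The Gluing Jacobian}\label{app:jacobian}

Here we derive \eqref{eq:jac}. In \eqref{eq:measure}, we use the pairs $(p,q)$, $(p,s)$ and $(s',q)$ for $\ud\mu_n$, $\ud\mu_L$ and $\ud\mu_R$. Below, $l$ runs over $L\setminus p$ and $r$ over $R\setminus q$. The coordinates $c_{ll'}$ and $c_{rr'}$ are common to both sides of \eqref{eq:jac}, so we need the determinant $\mathcal J$ of $\partial y_{lr}/\partial c_{l'r'}$ with these held fixed.

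Write $\bar\lambda_i=\alpha_i\bar\lambda_p+\beta_i\bar\lambda_q$, and collect the coefficients into column vectors $\alpha_L,\beta_L,\alpha_R,\beta_R$. A variation $\delta c_{lr}=t_{lr}$ inside $V_\Lambda$ induces
\begin{equation}
\delta c_{lq}=-(t\beta_R)_l\,,\qquad\delta c_{pr}=-(\alpha_L^Tt)_r\,,\qquad\delta c_{pq}=\alpha_L^Tt\beta_R-\beta_L^Tt\alpha_R\,.
\end{equation}
With $U_l=u_l/u_p$ and $V_r=v_r/v_q$, the variation of $y$ on the glued locus is
\begin{equation}
\delta y=(1+U\alpha_L^T)\,t\,(1+\beta_RV^T)-(\beta_L^Tt\alpha_R)\,UV^T\,.
\end{equation}
Define $a=1+\alpha_L^TU$, $a'=\beta_L^TU$, $b=1+\beta_R^TV$ and $b'=\alpha_R^TV$. The first term is a linear map of $t$ with determinant $a^{|R|-1}b^{|L|-1}$, and $UV^T$ is an eigenvector of it with eigenvalue $ab$. The second term has rank one. Therefore
\begin{equation}
\mathcal J=a^{|R|-2}\,b^{|L|-2}\,(ab-a'b')\,.
\end{equation}
Equation \eqref{eq:internal} reads $\lambda_s=-u_p(a\bar\lambda_p+a'\bar\lambda_q)$ and $\bar\lambda_s=v_q(b'\bar\lambda_p+b\bar\lambda_q)$, so that
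\begin{equation}
\br{\bar s'\bar q}=u_pa\,\br{\bar p\bar q}\,,\qquad\br{\bar p\bar s}=v_qb\,\br{\bar p\bar q}\,,\qquad2\kappa_s=u_pv_q(ab-a'b')\,\br{\bar p\bar q}\,.
\end{equation}
Combining these relations gives
\begin{equation}
\br{\bar p\bar q}^{n-3}\,\mathcal J=\frac{2\kappa_s\,\br{\bar p\bar s}^{|L|-2}\,\br{\bar s'\bar q}^{|R|-2}}{u_p^{|R|-1}\,v_q^{|L|-1}}\,.
\end{equation}
For generic spinors and $c_{pq}\neq0$, this is finite and nonzero, so the $y_{lr}$ are transverse coordinates. Inserting it in \eqref{eq:measure} gives \eqref{eq:jac}.

\end{document}
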